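\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\zo}{\{0,1\}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\TV}{TV}

\begin{document}

\title{The seed length of extracting mergers}
\author{Claude}
\date{Autonomous unpublished manuscript}

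\begin{abstract}
An \emph{extracting merger} receives $t$ blocks of bits, one of which is uniformly distributed, together with a short random seed, and outputs nearly uniform bits. We determine its optimal seed length up to an additive constant. To gain $m$ bits with small error $\eps$, a seed of length $\log t+\log k+2\log(1/\eps)\pm O(1)$ is necessary and sufficient, where $k=m+\log(1/\eps)$. This closes the gap between the bounds of Kopparty and Vishvajeet~N.

We also solve the problem for multimergers, where $s$ of the blocks are jointly uniform. If $s\le(1-\delta)t$, the optimal seed length is $\log(kt/s+\log t)+2\log(1/\eps)\pm O_\delta(1)$. The ratio $t/s$ is the exponent in an inequality of Loomis--Whitney type, and the corresponding lower bound holds for arbitrary families of sets of blocks.

The term $\log t$ comes from a many-valued form of Friedgut's conjecture on influential coalitions, which we prove: if a function of $t$ independent variables, over any alphabet, takes at most $t^{c}$ values, then $\delta t$ of the variables can force one of these values with probability $1-\gamma$. Here $c>0$ depends only on $\delta$ and $\gamma$. The statement is sharp up to the value of $c$.
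\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Suppose that several parties each hand us a string of bits, and that one of them, we do not know which, has chosen theirs at random. Such a collection ought to be easier to turn into random bits than an arbitrary source of the same entropy: the randomness is all in one piece, and only its location is unknown. However, the other strings may depend on the random one in any way, and this is enough to defeat every deterministic procedure. Some independent randomness, a \emph{seed}, has to be supplied. We want to know how much.

For arbitrary sources the answer is classical. To extract bits that are within $\eps$ of uniform from all $N$-bit sources of min-entropy $h$, one needs $\log(N-h)+2\log(1/\eps)\pm O(1)$ bits of seed, apart from degenerate cases (Radhakrishnan and Ta-Shma~\cite{RT}). Procedures designed for sources with one random block are called \emph{mergers}. They were introduced by Ta-Shma~\cite{TS} and have been an important component of explicit extractors (see for example~\cite{DKSS}). In those applications the output only needs to have a high entropy rate. Kopparty and Vishvajeet~N~\cite{KN} began the study of mergers whose output is nearly uniform, and found that their seed length need not depend on the length of the blocks at all.

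Let $\Sigma=\zo^n$. A random variable $X=(X_1,\dots,X_t)$ in $\Sigma^t$ is \emph{somewhere random} if one of the blocks $X_i$ is uniform. A function
\[
 \Phi\colon \Sigma^t\times\zo^d\to\zo^{d+m}
\]
is an \emph{extracting merger} with \emph{seed length} $d$, \emph{gain} $m\ge1$ and \emph{error} $\eps$ if $\Phi(X,J)$ is within total variation distance $\eps$ of uniform whenever $X$ is somewhere random and $J$ is uniform and independent of $X$. It is \emph{strong} if its output begins with its seed. Logarithms are to base 2, and throughout we write
\[
 k=m+\log(1/\eps).
\]

The upper bound in~\cite{KN} is $d\le\log(t-1)+\log m+2\log(1/\eps)+O(1)$.\footnote{This is obtained by applying a strong extractor to truncated blocks. Allowing for the entropy loss of that extractor replaces $m$ by $O(k)$, which matters only when $m<\log(1/\eps)$. We measure the error of a strong merger on average over the seed, as is usual for strong extractors. The definition in~\cite{KN} asks for error $\eps$ on all but an $\eps$ fraction of the seeds. This implies average error $2\eps$, so our lower bounds apply to it as well.} The main technical result of that paper is the lower bound $d\ge\log(d+m)+\log(1/\eps)-O(1)$, proved for two blocks and for $2^{-\Omega(d+m)}\le\eps<1/40$. Three matters are left unresolved.
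\begin{enumerate}
 \item Must the seed grow with the number of blocks?
 \item Is the right coefficient of $\log(1/\eps)$ equal to 1 or to 2?
 \item How much can be saved when many of the blocks are random?
\end{enumerate}
Our first theorem settles (1) and (2).

\begin{theorem}\label{thm:merger}
There is an $\eps_0>0$ such that for all $t\ge2$, $m\ge1$ and $0<\eps\le\eps_0$, and all sufficiently large $n$, the least seed length of an extracting merger with gain $m$ and error $\eps$ is
\[
 \log t+\log k+2\log(1/\eps)\pm O(1).
\]
The same holds for strong mergers.
\end{theorem}

Question (3) concerns the following notion, which is also from~\cite{KN}.

\begin{definition}
A random variable in $\Sigma^t$ is \emph{$s$-where random} if some $s$ of its blocks are uniform and independent. An \emph{$s$-multimerger} is defined in the same way as an extracting merger, with $X$ ranging over the $s$-where random sources.
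\end{definition}

These sources are also known as non-oblivious symbol-fixing sources. The construction in~\cite{KN} uses $m/s$ bits of each block, and one might guess that the effect of $s$ is to replace $t$ by $t/s$. This is right when $m$ is large, but in general there is a second term.

\begin{theorem}\label{thm:multi}
For every $\delta\in(0,1/2]$ there are $\eps_0,C>0$ with the following property. Let $1\le s\le(1-\delta)t$, $m\ge1$ and $0<\eps\le\eps_0$, and put
\[
 d^*=\log\Bigl(\frac ts\,k+\log t\Bigr)+2\log(1/\eps).
\]
\begin{enumerate}
 \item For every $n$, every $s$-multimerger with gain $m$ and error $\eps$ has seed length at least $d^*-C$.
 \item If $n\ge 2k/s+\log t+C$, then there is a strong $s$-multimerger with gain $m$, error $\eps$ and seed length at most $d^*+C$.
\end{enumerate}
\end{theorem}

For example, suppose that two thirds of the blocks are random and that we wish to gain a single bit with small constant error. Then $\log\log t\pm O(1)$ bits of seed are necessary and sufficient, whereas the construction in~\cite{KN} uses about $\log t$. When $t$ is fixed, which is the main setting of~\cite{KN}, the theorem covers every $s<t$.

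\smallskip

Both terms in $d^*$ are explained by projections. For $F\subseteq[t]=\{1,\dots,t\}$ and $x\in\Sigma^t$, let $x_F=\pi_F(x)$ be the restriction of $x$ to $F$. Let $\mu$ denote the uniform probability measure, on whichever space is under discussion. If $A\subseteq\Sigma^t$, then $\mu(\pi_F[A])$ is the probability that an adversary who sees the random blocks in $F$, and controls the others, can steer the source into $A$. The second term rests on the fact that in a cover with few members, some member has a large projection.

\begin{theorem}\label{thm:cover}
There is an absolute constant $C$ with the following property. Let $\delta,\gamma\in(0,1/2]$, let $\Sigma$ be any nonempty finite set, and let $\Sigma^t=A_1\cup\dots\cup A_K$. If
\[
 \log t\ \ge\ C\,\frac{\log(2/\delta)}{\delta\gamma}\,\log(2K),
\]
then $\mu(\pi_F[A_j])>1-\gamma$ for some $j$ and some $F\subseteq[t]$ with $|F|\ge(1-\delta)t$.
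\end{theorem}

For $\Sigma=\zo$, statements of this kind follow from the theorem of Kahn, Kalai and Linial~\cite{KKL}, and one can take $A_j$ to be the largest member of the cover. Over large alphabets this choice can fail. Friedgut~\cite{F04} conjectured that for $K=2$, a coalition of $o(t)$ coordinates can nevertheless force one of the two outcomes. Filmus et al.~\cite{FHHHZ} proved the analogous statement for product measures on $\zo^t$ and any fixed $K$; they also explain why more than two outcomes cannot simply be handled by induction. The conjecture was recently proved by Chattopadhyay and Gurumukhani~\cite{CG}, with coalitions of size $O(t/\sqrt{\log t})$; see also Friedgut~\cite{F26}. For fixed $K$ and $\gamma$, Theorem~\ref{thm:cover} gives coalitions of size $O(t\log\log t/\log t)$. What we need, though, is that for fixed $\delta$ and $\gamma$ the number of outcomes may be a power of $t$. No more than this is possible, as we will see in Section~\ref{sec:partitions}.

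\smallskip

The first term in $d^*$ does not depend on any symmetry between the blocks. Let $\FF$ be a nonempty family of nonempty subsets of $[t]$. An \emph{$\FF$-source} is a random variable $X$ in $\Sigma^t$ such that $X_F$ is uniform for some $F\in\FF$, and \emph{$\FF$-mergers} are defined accordingly. Let $\tau(\FF)$ be the fractional covering number of $\FF$ (see Section~\ref{sub:lp}).

\begin{theorem}\label{thm:family}
For every $\delta\in(0,1/2]$ there are $\eps_0,C>0$ with the following property. Suppose that $\tau=\tau(\FF)\ge1/(1-\delta)$, $m\ge1$ and $0<\eps\le\eps_0$.
\begin{enumerate}
 \item For every $n$, every $\FF$-merger with gain $m$ and error $\eps$ has seed length at least $\log(\tau k)+2\log(1/\eps)-C$.
 \item If $n\ge2k+\log t+C$, then there is a strong $\FF$-merger with gain $m$, error $\eps$ and seed length at most $\log(\tau k+\log t)+2\log(1/\eps)+C$.
\end{enumerate}
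\end{theorem}

The two bounds match as soon as $\tau k\ge\log t$. We have $\tau(\FF)>1$ unless the sets in $\FF$ have a common element, in which case no seed is needed. So for each fixed family, Theorem~\ref{thm:family} gives the optimal seed length up to an additive constant.

\section{Weights and projections}\label{sec:weights}

\subsection{The fractional covering number}\label{sub:lp}

A \emph{fractional cover} of $\FF$ is a tuple of nonnegative reals $\langle y_i\rangle_{i\le t}$ such that $\sum_{i\in F}y_i\ge1$ for all $F\in\FF$. A \emph{fractional packing} is a tuple of nonnegative reals $\langle w_F\rangle_{F\in\FF}$ such that $\sum_{F\ni i}w_F\le1$ for all $i$. By linear programming duality,
\[
 \tau(\FF):=\min_y\sum_i y_i=\max_w\sum_F w_F .
\]
If $\FF$ consists of all $s$-element sets, then $y_i=1/s$ and $w_F=1/\binom{t-1}{s-1}$ show that $\tau(\FF)=t/s$.

We use the two programmes in the way that Greenberg, Miller and Nies do in~\cite[Section~4]{GMN}. An optimal packing bounds the measure of a set in terms of its projections, and an optimal cover provides the side lengths of a box for which this bound is attained. We need the first half in the functional form due to Finner~\cite{Fin}. For indicator functions it is a generalised Loomis--Whitney inequality~\cite{LW}.

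\begin{fact}\label{fact:finner}
Let $w$ be a fractional packing of $\FF$, let $X$ be uniform on $\Sigma^t$, and let $f_F\colon\Sigma^F\to[0,\infty)$ for $F\in\FF$. Then, with products taken over the $F$ for which $w_F>0$,
\[
 \E\prod_F f_F(X_F)^{w_F}\le\prod_F\bigl(\E f_F(X_F)\bigr)^{w_F}.
\]
\end{fact}

There are companion inequalities for entropy and for variance. For the latter, and again in Section~\ref{sec:covers}, we use the Efron--Stein decomposition (see~\cite[Section~8.3]{OD}). On a finite product probability space, let $E_i$ be the operator that averages over coordinate $i$. Let $L_i=\mathrm{id}-E_i$ and $L_T=\prod_{i\in T}L_i$, and for a function $h$ let $h^S=L_S\prod_{i\notin S}E_i\,h$. The function $h^S$ depends only on the coordinates in $S$ and has mean zero in each of them. Hence the functions $h^S$ are orthogonal, and
\[
 h=\sum_S h^S,\qquad L_Th=\sum_{S\supseteq T}h^S,\qquad \E[h\mid X_F]=\sum_{S\subseteq F}h^S .
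\]

The first part of the next lemma is a standard variant of Shearer's inequality~\cite{CGFS}. We write $H$ for Shannon entropy and $I$ for mutual information.

\begin{lemma}\label{lem:shearer}
Suppose that $\tau=\tau(\FF)\ge1/(1-\delta)$. Let $w$ be an optimal fractional packing, and let $\E_F$ denote the average over $F\in\FF$ with weights $w_F/\tau$. Let $X$ be uniform on $\Sigma^t$.
\begin{enumerate}
 \item If $Q$ is a function of $X$, then $\delta H(Q)\le\E_F\,H(Q\mid X_F)$.
 \item If $h$ is a real function of $X$, then $\delta\Var h\le\E_F\,\E\Var(h\mid X_F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $i$ belongs to the random set $F$ with probability at most $1/\tau\le1-\delta$.

For $i\notin S$, independence gives $I(Q;X_i\mid X_S)=I(Q,X_S;X_i)$, which increases with $S$. So by the chain rule, $I(Q;X_F)\le\sum_{i\in F}I(Q;X_i\mid X_{[i-1]})$. Averaging gives $\E_F I(Q;X_F)\le(1-\delta)I(Q;X)=(1-\delta)H(Q)$, which is (1).

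Similarly, $\Var\E[h\mid X_F]=\sum_{\emptyset\ne S\subseteq F}\|h^S\|_2^2$ has average at most $(1-\delta)\Var h$. The law of total variance now gives (2).
\end{proof}

\subsection{The upper bounds}

We partition $\Sigma^t$ into parts with small projections, and apply an ordinary extractor to the name of the part that contains the source. The partition comes from the familiar covering by random translates. As a way of selecting an outcome in one round, it is close to a protocol of Russell and Zuckerman~\cite{RZ}.

\begin{lemma}\label{lem:boxes}
Let $y$ be an optimal fractional cover of $\FF$, let $\tau=\tau(\FF)$, let $h\ge1$, and let $n_0=\lceil h\max_i y_i+\log t\rceil+1$. If $n\ge n_0$, then $\Sigma^t$ has a partition into at most $K=\lceil2^{\tau h+1}tn_0\rceil$ parts such that $\mu(\pi_F[A])\le2^{-h}$ for every part $A$ and every $F\in\FF$.
\end{lemma}

\begin{proof}
By ignoring the remaining bits of each block we may assume that $n=n_0$. Let $B=\prod_i B_i$, where $B_i\subseteq\Sigma$ has $\lfloor2^{n-hy_i}\rfloor$ elements. For $F\in\FF$ we have $\mu(\pi_F[B])\le2^{-h}$. Since $2^{n-hy_i}\ge2t$, we also have
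\[
 \mu(B)\ge\bigl(1-\tfrac1{2t}\bigr)^t2^{-\tau h}\ge2^{-\tau h-1}.
\]
Take $K$ independent uniformly random translates of $B$ in the group $\Sigma^t=(\mathbb Z/2)^{tn}$. Each of the $2^{tn}$ points is missed with probability at most $e^{-tn}$, so some choice of translates covers $\Sigma^t$. Assign each point to the first translate that contains it.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:multi}(2) and~\ref{thm:family}(2)]
We use the existence of optimal strong extractors~\cite[Theorem~6.17]{V}. There is an absolute integer $c_0\ge0$ such that, for $h=m+\lceil2\log(1/\eps)\rceil+c_0$ and every $N>h$, there are $d\le\log N+2\log(1/\eps)+c_0$ and $\mathrm{Ext}\colon\zo^N\times\zo^d\to\zo^m$ with the following property: if $Y$ takes each value in $\zo^N$ with probability at most $2^{-h}$, and $J$ is an independent uniform seed, then $(J,\mathrm{Ext}(Y,J))$ is within $\eps$ of uniform.

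Apply Lemma~\ref{lem:boxes} with this $h$. The hypothesis on $n$ ensures that $n\ge n_0$, because $h\le2k+c_0$, an optimal cover has $y_i\le1$, and for $s$-element sets we can take $y_i=1/s$. Name the parts by strings of length $N=\lceil\log K\rceil$, so that $h<N=O(\tau k+\log t)$. Let $Y(x)$ be the name of the part containing $x$. If $X$ is an $\FF$-source, then $Y(X)$ takes each value with probability at most $2^{-h}$. So $\Phi(x,j)=(j,\mathrm{Ext}(Y(x),j))$ is as required.
\end{proof}

\subsection{The lower bounds}

The lower bounds follow from Theorem~\ref{thm:cover} and two propositions. In both of them we assume that $\delta\in(0,1/2]$, that $\tau=\tau(\FF)\ge1/(1-\delta)$, that $\eps$ is sufficiently small in terms of $\delta$ alone, and that there is an $\FF$-merger with gain $m$, error $\eps$ and $D=2^d$ seeds.

\begin{proposition}\label{prop:entropy}
$\tau k=O_\delta(\eps^2D)$.
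\end{proposition}

\begin{proposition}\label{prop:tests-cover}
There is a cover $\Sigma^t=A_1\cup\dots\cup A_K$, with $\log(2K)=O_\delta(\eps^2D+k)$, such that $\mu(\pi_F[A_j])\le1/2$ for all $j$ and all $F\in\FF$.
\end{proposition}

We prove Proposition~\ref{prop:tests-cover} in Section~\ref{sec:tests}, Proposition~\ref{prop:entropy} in Section~\ref{sec:slices}, and Theorem~\ref{thm:cover} in Section~\ref{sec:covers}.

\begin{proof}[Proof of Theorems~\ref{thm:merger}, \ref{thm:multi}(1) and~\ref{thm:family}(1)]
Theorem~\ref{thm:family}(1) is a restatement of Proposition~\ref{prop:entropy}.

For Theorem~\ref{thm:multi}(1), let $\FF$ consist of the $s$-element sets, so that $\tau=t/s$. The quantity $\mu(\pi_F[A])$ can only decrease as $F$ grows. So the cover given by Proposition~\ref{prop:tests-cover} satisfies $\mu(\pi_F[A_j])\le1/2$ whenever $|F|\ge(1-\delta)t$. Theorem~\ref{thm:cover} with $\gamma=1/2$ shows that $\log t=O_\delta(\log(2K))=O_\delta(\eps^2D+k)$. Since $k\le\tau k$, Proposition~\ref{prop:entropy} now gives $\tau k+\log t=O_\delta(\eps^2D)$, and we take logarithms.

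Theorem~\ref{thm:merger} is the case $s=1$, $\delta=1/2$ of Theorem~\ref{thm:multi}.
\end{proof}

\section{Tests and their projections}\label{sec:tests}

In this section and the next we fix $\delta$, $\FF$ and $\tau$ as in Propositions~\ref{prop:entropy} and~\ref{prop:tests-cover}, an optimal fractional packing $w$, and an $\FF$-merger $\Phi$ with gain $m$, $D=2^d$ seeds and error $\eps\le(\delta/80)^2$. The variable $X$ is uniform on $\Sigma^t$.

Let $Z=\zo^{d+m}$. For $x\in\Sigma^t$ let $v_x$ be the distribution of $\Phi(x,J)$. This is a probability vector on $Z$ whose support has at most $D\le|Z|/2$ elements. A \emph{test} is a set $R\subseteq Z$, and its \emph{advantage} at $x$ is
\[
 g_R(x)=v_x(R)-|R|/|Z|.
\]

\subsection{The advantage of a test}

For $F\in\FF$ and $a\in\Sigma^F$, we call $\{x:x_F=a\}$ a \emph{slice}. Let $g^+_{R,F}(a)$ and $g^-_{R,F}(a)$ be the maximum and the minimum of $g_R$ on this slice. The definition of a merger controls the averages of these quantities. A priori, large positive values on some slices could be cancelled by large negative values on others. We first rule this out.

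\begin{lemma}\label{lem:tests}
Let $R$ be a test and let $F\in\FF$.
\begin{enumerate}
 \item $\E\,g^+_{R,F}(X_F)\le\eps$ and $\E\,g^-_{R,F}(X_F)\ge-\eps$.
 \item For every $\eta>0$, $\mu\bigl(\pi_F[\{x:g_R(x)\ge\eta\}]\bigr)\le5\eps/(\delta\eta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choosing $a$ uniformly and completing it to a point of its slice at which $g_R$ is largest, or smallest, defines an $\FF$-source. This gives (1).

For (2), write $g=g_R$. Let $X'$ be an independent copy of $X$, and for $F\in\FF$ let $X^F$ agree with $X$ on $F$ and with $X'$ elsewhere. If $h$ takes values in $\zo$, then $\E|h(X)-h(X')|=2\Var h$ and $\E|h(X)-h(X^F)|=2\,\E\Var(h\mid X_F)$. Apply Lemma~\ref{lem:shearer}(2) to the indicator of $\{g>u\}$ and integrate over $u\in\mathbb R$. We get
\[
 \delta\,\E|g(X)-g(X')|\le\E_F\,\E|g(X)-g(X^F)|\le2\eps,
\]
where the last step uses (1) and the fact that $X$ and $X^F$ lie in the same slice. Also $|\E g(X)|\le\eps$, so $\E|g(X)|\le\eps+2\eps/\delta$. Now for each $F\in\FF$,
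\[
 \max\{g^+_{R,F}(X_F),0\}\le|g(X)|+g^+_{R,F}(X_F)-g^-_{R,F}(X_F).
\]
The right-hand side has expectation at most $3\eps+2\eps/\delta\le5\eps/\delta$, and Markov's inequality gives (2).
\end{proof}

\subsection{Covering by tests}

As in the lower bound for extractors~\cite{RT}, a random test has advantage $\eta$ at a given point with probability roughly $\exp(-O(\eta^2D))$. So not too many tests are needed to catch every point.

\begin{proof}[Proof of Proposition~\ref{prop:tests-cover}]
Let $\eta=10\eps/\delta\le1/8$ and $A_R=\{x:g_R(x)\ge\eta\}$. By Lemma~\ref{lem:tests}, $\mu(\pi_F[A_R])\le1/2$ for every test $R$ and every $F\in\FF$.

Fix $x$. Let $P$ be the uniform distribution on tests. Let $P_x$ be the distribution under which the elements of $Z$ are placed in $R$ independently, those in the support of $v_x$ with probability $1/2+4\eta$ and the others with probability $1/2$. The support is at most half of $Z$, so under $P_x$ the advantage $g_R(x)$ has mean at least $2\eta$. As $g_R(x)\le1$, it follows that $P_x(x\in A_R)\ge\eta$. The density of $P_x$ with respect to $P$ has second moment at most $(1+64\eta^2)^D$ under $P$. By the Cauchy--Schwarz inequality,
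\[
 P(x\in A_R)\ge p:=\eta^2e^{-64\eta^2D}.
\]

Whether $x\in A_R$ depends only on $v_x$, and there are at most $|Z|^D=2^{D(d+m)}$ distinct vectors $v_x$. Choose $K=\lceil D(d+m)/p\rceil$ tests independently from $P$. Each vector is missed with probability at most $e^{-D(d+m)}$, so for some choice the sets $A_R$ cover $\Sigma^t$. Finally, $\log(2K)=O_\delta(d+m+\log(1/\eps)+\eps^2D)$, and
\[
 d=\log(\eps^2D)+2\log(1/\eps)\le\eps^2D+2k.\qedhere
\]
\end{proof}

\subsection{Balls are small}

Write $\TV(u,v)=\frac12\|u-v\|_1$, and for $y\in\Sigma^t$ let
\[
 B(y)=\{x:\TV(v_x,v_y)\le1/4\}.
\]
A single test detects $2^{m-1}$ of these balls at once. This is how the gain enters the lower bound.

\begin{lemma}\label{lem:balls}
There is a set $G\subseteq\Sigma^t$ with $\mu(G)\ge1/2$ such that $\mu(G\cap B(y))\le2^{-\tau k/4}$ for every $y\in\Sigma^t$.
\end{lemma}

\begin{proof}
Let $N=2^{m-1}$ and $p=20\eps/\delta\le1/4$. Given $y^1,\dots,y^N\in\Sigma^t$, let $R$ be the union of the supports of the vectors $v_{y^j}$. Then $|R|\le|Z|/2$, while $v_x(R)\ge3/4$ for every $x\in\bigcup_jB(y^j)$. By Lemma~\ref{lem:tests} with $\eta=1/4$, for every $F\in\FF$,
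\begin{equation}\label{eq:union}
 \mu\Bigl(\,\bigcup_{j\le N}\pi_F[B(y^j)]\Bigr)\le p.
\end{equation}

For each $F$ separately, choose $y^1,\dots,y^N$ in turn so that each adds as much measure as possible to the union in~\eqref{eq:union}. Call the resulting union $W_F$. For any $y$, each of the $N$ steps added at least $\mu(\pi_F[B(y)]\setminus W_F)$. Therefore
\[
 \mu(W_F)\le p\qquad\text{and}\qquad\mu(\pi_F[B(y)]\setminus W_F)\le p/N\quad\text{for all }y.
\]
Let $G$ be the set of $x$ such that $\sum\{w_F:x_F\in W_F\}\le\tau/2$. This sum has mean at most $p\tau$, so $\mu(G)\ge1-2p\ge1/2$.

Fix $y$, and let
\[
 \lambda=\frac N{2p}=\frac{2^m\delta}{80\eps}\ge\frac{2^m}{\sqrt\eps}\ge2^{k/2}.
\]
Let $f_F$ equal $1$ on $W_F$, $\lambda$ on $\pi_F[B(y)]\setminus W_F$, and $0$ elsewhere. Then $\E f_F\le p+1/2\le1$, while $\prod_Ff_F(x_F)^{w_F}\ge\lambda^{\tau/2}$ for every $x\in G\cap B(y)$. By Fact~\ref{fact:finner}, $\mu(G\cap B(y))\le\lambda^{-\tau/2}\le2^{-\tau k/4}$.
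\end{proof}

\section{The entropy of slices}\label{sec:slices}

Lemma~\ref{lem:balls} says that it takes $\Omega(\tau k)$ bits to describe $v_X$, even approximately. We now show that once $X_F$ is known, $O_\delta(\eps^2D)$ bits usually suffice. Shearer's inequality will allow us to compare the two quantities.

\subsection{Small nets}

For a nonempty set $V\subseteq\mathbb R^Z$, let
\[
 b(V)=\E\sup_{v\in V}\sum_{z\in Z}\sigma_zv(z),
\]
where the $\sigma_z$ are independent uniform signs. Define $b_{\mathrm G}(V)$ in the same way using independent standard Gaussians. We use the theorem of Bednorz and Lata{\l}a on Bernoulli processes~\cite[Theorem~1.1]{BL}, and Sudakov's inequality~\cite[Theorem~3.18]{LT}.

\begin{fact}\label{fact:BL}
There is an absolute constant $C_0\ge1$ such that the following hold.
\begin{enumerate}
 \item Every nonempty finite $V\subseteq\mathbb R^Z$ is contained in a sum $V'+V''$ with $\sup_{v\in V'}\|v\|_1\le C_0b(V)$ and $b_{\mathrm G}(V'')\le C_0b(V)$.
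 \item If $V\subseteq\mathbb R^Z$ contains $N$ points at pairwise Euclidean distance at least $a$, then $a\sqrt{\log N}\le C_0b_{\mathrm G}(V)$.
\end{enumerate}
\end{fact}

Let $C_1=8C_0^4$. An \emph{$r$-net} for $V$ is a subset of $V$ that comes within $\ell_1$-distance $r$ of every element of $V$.

\begin{lemma}\label{lem:nets}
Let $V\subseteq\mathbb R^Z$ be a nonempty finite set of vectors, each with at most $D$ nonzero entries. If $\beta>0$, $b(V)\le\beta$ and $r\ge C_1\beta$, then $V$ has an $r$-net of size at most $2^{C_1\beta^2D/r^2}$.
\end{lemma}

\begin{proof}
Take a maximal subset of $V$ whose elements are at pairwise $\ell_1$-distance greater than $r$. It is an $r$-net; let $N$ be its size. Write each $v\in V$ as $v'+v''$ according to Fact~\ref{fact:BL}(1). If $u$ and $v$ are distinct points of the net, then summing over the at most $2D$ coordinates at which $u-v$ is nonzero gives
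\[
 r<\|u-v\|_1\le2C_0\beta+\sqrt{2D}\,\|u''-v''\|_2 .
\]
Since $2C_0\beta\le r/2$, we have $\|u''-v''\|_2\ge r/\sqrt{8D}$. By Fact~\ref{fact:BL}(2), $r\sqrt{\log N}/\sqrt{8D}\le C_0^2\beta$.
\end{proof}

\subsection{The proof of Proposition~\ref{prop:entropy}}

Lemma~\ref{lem:nets} will give an approximate description of $v_X$ that depends on $F$, whereas Shearer's inequality requires a single random variable that serves for all $F$. We obtain one by hashing. The hash function comes from correlated sampling~\cite{KT,Hol}.

\begin{lemma}\label{lem:hash}
For every finite set $V$ of probability vectors on $Z$ there is a random function $\chi\colon V\to\zo$ such that for all $u,v\in V$,
\[
 \Pr[\chi(u)\ne\chi(v)]=\frac{\TV(u,v)}{1+\TV(u,v)}.
\]
\end{lemma}

\begin{proof}
Let $(z_j,\xi_j,c_j)$, for $j\ge1$, be independent and uniform in $Z\times[0,1]\times\zo$. Let $j(v)$ be the least $j$ such that $\xi_j<v(z_j)$, and let $\chi(v)=c_{j(v)}$. The probability that $j(u)=j(v)$ is
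\[
 \frac{\sum_z\min\{u(z),v(z)\}}{\sum_z\max\{u(z),v(z)\}}=\frac{1-\TV(u,v)}{1+\TV(u,v)}.
\]
Given that $j(u)\ne j(v)$, the two bits differ with probability $1/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:entropy}]
Let $H_2$ be the binary entropy function. Fix $r\in(0,1/2)$, depending only on $\delta$, such that $H_2(r)+r\le\delta/32$. In addition to our standing assumption, suppose that $\eps\le\min\{2^{-16},r^2/(2C_1)\}$. Put
\[
 \Delta=4C_1\eps^2D/r^4\qquad\text{and}\qquad\ell=\lfloor\tau k\rfloor\ge16 .
\]

For $F\in\FF$ and $a\in\Sigma^F$ let $V_a=\{v_x:x_F=a\}$. Identifying a vector of signs with the test on which it is positive, we see that $b(V_a)=2\,\E_R\,g^+_{R,F}(a)$, where $R$ is a uniformly random test. So $b(V_a)$, which is nonnegative, has average at most $2\eps$ over $a$, by Lemma~\ref{lem:tests}(1). Call $a$ \emph{good} if $b(V_a)\le2\eps/r$. Then $X_F$ is good with probability at least $1-r$, and for good $a$, Lemma~\ref{lem:nets} gives an $r$-net for $V_a$ of size at most $2^\Delta$.

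Let $\chi_1,\dots,\chi_\ell$ be independent copies of the function given by Lemma~\ref{lem:hash} for the set of all vectors $v_x$, and let
\[
 Q(x)=\bigl(\chi_1(v_x),\dots,\chi_\ell(v_x)\bigr).
\]
Entropies of $Q=Q(X)$ are computed with the hash functions held fixed, and $\E_\chi$ denotes the average over these functions. We estimate $\E_\chi H(Q)$ in two ways.

\smallskip

For the upper bound, fix $F\in\FF$ and a good $a$, and condition on $X_F=a$. Let $u(X)$ be a point of the net within $\ell_1$-distance $r$ of $v_X$, chosen without reference to the hash functions. Then $Q$ is determined by $u(X)$ together with the indicators of the events $\chi_j(v_X)\ne\chi_j(u(X))$. Averaged over $\chi_j$, each of these events has probability at most $r$. Since $H_2$ is concave, and increasing on $[0,1/2]$, we get $\E_\chi H(Q\mid X_F=a)\le\Delta+\ell H_2(r)$. If $a$ is not good, we use the trivial bound $\ell$. Lemma~\ref{lem:shearer}(1) now gives
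\begin{equation}\label{eq:upper}
 \delta\,\E_\chi H(Q)\le\Delta+\ell\bigl(H_2(r)+r\bigr)\le\Delta+\delta\ell/32.
\end{equation}

For the lower bound, take $G$ from Lemma~\ref{lem:balls}. Let $Y$ and $Y'$ be independent and uniform on $G$, and let $p_\chi=\Pr[Q(Y)=Q(Y')]$. Shannon entropy is at least collision entropy, so
\[
 H(Q)\ge\mu(G)\,H(Q(Y))\ge\tfrac12\log(1/p_\chi).
\]
The probability that $Y'\in B(Y)$ is at most $2\cdot2^{-\tau k/4}$. If $Y'\notin B(Y)$, then each $\chi_j$ separates $v_Y$ from $v_{Y'}$ with probability at least $1/5$. Hence
\[
 \E_\chi p_\chi\le2\cdot2^{-\tau k/4}+(4/5)^\ell\le4\cdot2^{-\ell/4}.
\]
By Jensen's inequality, $\E_\chi H(Q)\ge\ell/8-1\ge\ell/16$.

Comparing this with~\eqref{eq:upper} yields $\Delta\ge\delta\ell/32\ge\delta\tau k/64$, as required.
\end{proof}

\section{Covers with few members}\label{sec:covers}

This section is devoted to Theorem~\ref{thm:cover}; it does not involve mergers. The difficulty can be seen in the set of points of $[t]^t$ none of whose coordinates equals 1. This set has measure about $1/e$, yet a small coalition can do almost nothing to help a point into it. On the other hand, a single coordinate can take any point out of it. Roughly, we will eliminate members of this kind by fixing a few coordinates, and use the fact that the members of a cover cannot all be eliminated.

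The pattern of fixing coordinates for as long as this makes progress, and then applying a theorem on functions of small total influence, appears in~\cite{CG}; random coalitions are used in~\cite{FHHHZ}. To deal with many sets at once, we treat membership of the coalition as an extra letter of the alphabet, and measure progress by a single concave potential.

\subsection{Functions of small total influence}

We work on a finite power of a finite probability space $\Gamma$ in which every point has positive probability, using the notation of Section~\ref{sub:lp}. Norms are now taken with respect to the product measure. The \emph{total influence} of a real function $h$ is
\[
 \Inf(h)=\sum_i\|L_ih\|_2^2=\sum_S|S|\,\|h^S\|_2^2 .
\]
For $y\in\Gamma^T$ we write $f(y,\cdot)$ for the function obtained from $f$ by fixing the coordinates in $T$ to $y$.

Up to constants and formulation, the next two lemmas are the global hypercontractive inequality of Keevash, Lifshitz, Long and Minzer~\cite{KLLM} and their variant of the Kahn--Kalai--Linial theorem. It matters that the bounds do not depend on $\Gamma$, and that the second is only exponential in $r$, so we prove the versions that we use.

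Let $P=\prod_i(E_i+\frac12L_i)$, so that $Ph^S=2^{-|S|}h^S$.

\begin{lemma}\label{lem:hyper}
If $f$ takes values in a Euclidean space, then
\[
 \E|Pf|^4\le\sum_T\E_{y\in\Gamma^T}\bigl\|(L_Tf)(y,\cdot)\bigr\|_2^4 .
\]
\end{lemma}

\begin{proof}
First suppose that there is one coordinate. Write $f=a+g$, where $a$ is constant and $\E g=0$. Expanding the square of $|a|^2+\langle a,g\rangle+\frac14|g|^2$, and using $2|a||g|^3\le|a|^2|g|^2+|g|^4$, we get
\begin{align*}
 \E|a+g/2|^4&\le|a|^4+\tfrac32|a|^2\,\E|g|^2+\tfrac12|a|\,\E|g|^3+\tfrac1{16}\E|g|^4\\
 &\le\bigl(|a|^2+\E|g|^2\bigr)^2+\E|g|^4,
\end{align*}
which is the claim.

Now suppose that there are $N>1$ coordinates, and let $P'$ be the corresponding operator on the first $N-1$ of them. Applying the case of one coordinate to $P'f$, in the last coordinate, gives
\[
 \E|Pf|^4\le\E\bigl(E_N|P'f|^2\bigr)^2+\E|P'L_Nf|^4 .
\]
For the first term, regard $f$ as a function of $N-1$ coordinates whose values are functions of the last coordinate, with the $L^2$ norm. By induction this term is at most the sum over the sets $T$ that omit $N$. For the second term, fix the last coordinate and apply induction to $L_Nf$. After averaging, this gives the sum over the sets $T$ that contain $N$.
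\end{proof}

\begin{lemma}\label{lem:kkl}
Let $h$ be a nonconstant function with values in $\zo$, and let $r\ge1$ be an integer such that $\Inf(h)\le\frac r2\Var h$. Then there are a set $T$ with $1\le|T|\le r$ and a point $y\in\Gamma^T$ such that $\|(L_Th)(y,\cdot)\|_2^2\ge2^{-8r}$.
\end{lemma}

\begin{proof}
Let $M$ be the maximum of $\|(L_Th)(y,\cdot)\|_2^2$ over all such $T$ and $y$. For any $T$ and any fixed $y\in\Gamma^T$, the functions $h^S(y,\cdot)$ with $S\supseteq T$ are orthogonal, because any two of these sets $S$ differ outside $T$. In particular,
\begin{equation}\label{eq:orth}
 \|(L_Th)(y,\cdot)\|_2^2=\sum_{S\supseteq T}\|h^S(y,\cdot)\|_2^2 .
\end{equation}

Fix a coordinate $i$, and let
\[
 f_i=\sum_{S\ni i,\ |S|\le r}h^S,\qquad
 e_T(y)=\sum_{S\supseteq T\cup\{i\},\ |S|\le r}\|h^S(y,\cdot)\|_2^2\quad(y\in\Gamma^T).
\]
We have $e_T(y)\le M$. Indeed, the sum is empty unless $|T\cup\{i\}|\le r$, and in that case we apply~\eqref{eq:orth} to $T\cup\{i\}$, averaging over coordinate $i$ if $i\notin T$. We also have $\sum_T\E_y\,e_T(y)\le2^r\|f_i\|_2^2$, since each $S$ has at most $2^r$ subsets. By orthogonality, $\|(L_TP^{-1}f_i)(y,\cdot)\|_2^2\le4^re_T(y)$. So Lemma~\ref{lem:hyper}, applied to $P^{-1}f_i$, gives
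\[
 \|f_i\|_4^4\le16^r\sum_T\E_y\,e_T(y)^2\le32^rM\|f_i\|_2^2 .
\]

Since $h$ takes values in $\zo$, we have $\E|L_ih|^{4/3}\le\E|L_ih|=2\|L_ih\|_2^2$. By H\"older's inequality,
\[
 \|f_i\|_2^8=\langle f_i,L_ih\rangle^4\le\|f_i\|_4^4\,\|L_ih\|_{4/3}^4\le32^rM\|f_i\|_2^2\bigl(2\|L_ih\|_2^2\bigr)^3,
\]
and so $\|f_i\|_2^2\le2(32^rM)^{1/3}\|L_ih\|_2^2$.

The sets $S$ with $|S|>r$ contribute at most $\Inf(h)/r\le\frac12\Var h$ to the variance. Summing over $i$, we therefore obtain
\[
 \tfrac12\Var h\le\sum_i\|f_i\|_2^2\le2(32^rM)^{1/3}\Inf(h)\le r(32^rM)^{1/3}\Var h .
\]
Hence $M\ge32^{-r}(2r)^{-3}\ge2^{-8r}$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:cover}}

Suppose, towards a contradiction, that
\begin{equation}\label{eq:small}
 \mu(\pi_F[A_j])\le1-\gamma\qquad\text{for all $j$ and all $F$ with $|F|\ge(1-\delta)t$}.
\end{equation}
We use the parameters
\[
 \Lambda=\frac{8\ln(2K)}\delta,\quad r=\Bigl\lceil\frac{12\Lambda}\gamma\Bigr\rceil,\quad
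 \theta=2^{-10r},\quad\zeta=\frac{\theta^2}{25K}\Bigl(\frac\delta8\Bigr)^r,\quad\kappa=\frac\zeta{2Kr}.
\]
Here $r=O(\log(2K)/(\delta\gamma))$ and $\log(1/\kappa)=O(r\log(2/\delta))$. So if the constant $C$ in the theorem is large enough, then
\begin{equation}\label{eq:large-t}
 \frac{\ln K}\kappa\le\frac{\delta t}2\qquad\text{and}\qquad\frac4{\delta t}\le\frac\gamma2 .
\end{equation}

Let $\Gamma=\Sigma\cup\{*\}$. For $x\in\Gamma^t$, let $h_j(x)=1$ if the stars in $x$ can be replaced by letters of $\Sigma$ so as to give a point of $A_j$, and let $h_j(x)=0$ otherwise. Each $h_j$ is \emph{monotone}, in the sense that replacing an entry by a star never decreases it. Since the sets $A_j$ form a cover, $\sum_jh_j\ge1$ everywhere.

Let $\nu_\alpha$ be the distribution on $\Gamma$ that gives a star with probability $\alpha$, and otherwise a uniform letter of $\Sigma$. A \emph{restriction} is a partial function $\rho$ from $[t]$ to $\Gamma$, and $|\rho|$ is the size of its domain. We write $\rho\omega$ for the union of restrictions with disjoint domains. Let $h_{j,\rho}$ be the function obtained from $h_j$ by fixing coordinates according to $\rho$, and let $q_j(\rho,\alpha)$ be its mean when the free coordinates are drawn independently from $\nu_\alpha$. Let
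\[
 \Psi(\rho,\alpha)=\sum_{j\le K}\varphi\bigl(q_j(\rho,\alpha)\bigr),\qquad\text{where }\varphi(q)=3q-q^2 .
\]
On $[0,1]$ we have $1\le\varphi'\le3$ and $2q\le\varphi(q)\le\min\{3q,2\}$. In particular, $2\le\Psi\le2K$.

Choose a restriction $\rho$ and a number $\alpha\in[0,\delta/4]$ that together minimise
\begin{equation}\label{eq:potential}
 \ln\Psi(\rho,\alpha)+\Lambda(\delta/4-\alpha)+\kappa|\rho| .
\end{equation}
The minimum exists, since there are finitely many restrictions and each $q_j$ is a polynomial in $\alpha$. Comparison with the empty restriction and $\alpha=\delta/4$ shows that $\Lambda(\delta/4-\alpha)+\kappa|\rho|\le\ln K$. Hence, using~\eqref{eq:large-t},
\[
 \alpha\ge\delta/8\qquad\text{and}\qquad|\rho|\le\delta t/2 .
\]
From now on $\Gamma$ carries the measure $\nu_\alpha$, and we omit $\alpha$ from the notation. The optimality of $\alpha$ will give a function of small total influence, and the optimality of $\rho$ will show that no such function exists.

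\begin{claim}\label{clm:influence}
For some $z\le K$, the function $h=h_{z,\rho}$ is nonconstant and satisfies $\Inf(h)\le\frac r2\Var h$.
\end{claim}

\begin{proof}
We first check that $q_j(\rho)\le1-\gamma/2$ for every $j$. The number of stars among the free coordinates has mean and variance at most $\delta t/4$. By Chebyshev's inequality and~\eqref{eq:large-t}, it exceeds $\delta t/2$ with probability at most $\gamma/2$. Otherwise, the set $F$ of free coordinates without a star has size at least $(1-\delta)t$. Given $F$, the letters on $F$ are uniform, and $h_{j,\rho}$ can equal 1 only if they form a point of $\pi_F[A_j]$. The bound now follows from~\eqref{eq:small}.

Next, fix $j$, a free coordinate $i$, and the values of the other free coordinates. Let $u$ be the value of $h_{j,\rho}$ when coordinate $i$ is a star, and let $\bar u\le u$ be its average when that coordinate ranges over $\Sigma$. The mean in coordinate $i$ is $p=\alpha u+(1-\alpha)\bar u$, and the variance is $p(1-p)\le u-\bar u$. (If $u=0$, both sides vanish; if $u=1$, then $1-p\le1-\bar u$.) By the product rule, the expectation of $u-\bar u$, summed over $i$, is $\partial q_j/\partial\alpha$. Thus $0\le\Inf(h_{j,\rho})\le\partial q_j/\partial\alpha$.

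Since $\alpha>0$, the derivative of~\eqref{eq:potential} with respect to $\alpha$ is at most 0 at the minimum. Therefore
\[
 \sum_j\Inf(h_{j,\rho})\le\sum_j\frac{\partial q_j}{\partial\alpha}\le\frac{\partial\Psi}{\partial\alpha}\le\Lambda\Psi(\rho)\le3\Lambda\sum_jq_j(\rho).
\]
As $\sum_jq_j(\rho)>0$, there is a $z$ with $q_z(\rho)>0$ and $\Inf(h_{z,\rho})\le3\Lambda q_z(\rho)$. For this $z$,
\[
 \Var h_{z,\rho}=q_z(\rho)(1-q_z(\rho))\ge\gamma q_z(\rho)/2>0,
\]
and the claim follows because $6\Lambda/\gamma\le r/2$.
\end{proof}

For a set $T$ of free coordinates, let $*_T$ be the restriction that places a star at each element of $T$. If $\omega$ is any restriction whose domain is contained in $T$, then monotonicity gives
\begin{equation}\label{eq:mono}
 q_j(\rho\omega)\le q_j(\rho{*_T})\qquad\text{for all }j.
\end{equation}

\begin{claim}\label{clm:gap}
There are a set $T$ of at most $r$ free coordinates and a restriction $\omega$ with domain contained in $T$ such that $\Psi(\rho\omega)\le\Psi(\rho{*_T})-\theta$.
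\end{claim}

\begin{proof}
Take $z$ and $h$ from Claim~\ref{clm:influence}, and then $T$ and $y$ from Lemma~\ref{lem:kkl}. For $U\subseteq T$, let $g_U$ be obtained from $h$ by fixing the coordinates in $U$ to $y_U$ and averaging over those in $T\setminus U$. Let $g_*=h(*_T,\cdot)$. These are functions of the free coordinates outside $T$, and $0\le g_U\le g_*\le1$. Since $T$ is nonempty,
\[
 (L_Th)(y,\cdot)=\sum_{U\subseteq T}(-1)^{|T\setminus U|}g_U=\sum_{U\subseteq T}(-1)^{|T\setminus U|}(g_U-g_*).
\]
By the Cauchy--Schwarz inequality,
\[
 2^{-8r}\le2^r\sum_{U\subseteq T}\E(g_*-g_U)^2\le2^r\sum_{U\subseteq T}\bigl(q_z(\rho{*_T})-q_z(\rho y_U)\bigr).
\]
So for some $U$, the restriction $\omega=y_U$ satisfies $q_z(\rho\omega)\le q_z(\rho{*_T})-\theta$. The claim follows from~\eqref{eq:mono} and $\varphi'\ge1$.
\end{proof}

It remains to show that placing stars on $T$ cannot raise $\Psi$ by much. The minimality of~\eqref{eq:potential} implies that every restriction $\omega'$ with domain contained in $T$ satisfies
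\begin{equation}\label{eq:local-min}
 \Psi(\rho\omega')\ge e^{-\kappa r}\Psi(\rho)\ge\Psi(\rho)-2K\kappa r=\Psi(\rho)-\zeta .
\end{equation}
Draw $\omega'$ from $\nu_\alpha^T$. Then $\E\,q_j(\rho\omega')=q_j(\rho)$, and so by the definition of $\varphi$,
\[
 \sum_j\E\bigl(q_j(\rho\omega')-q_j(\rho)\bigr)^2=\Psi(\rho)-\E\,\Psi(\rho\omega')\le\zeta .
\]
The outcome $\omega'=*_T$ has probability at least $(\delta/8)^r$. By the Cauchy--Schwarz inequality,
\[
 \sum_j\bigl|q_j(\rho{*_T})-q_j(\rho)\bigr|\le\sqrt{K\zeta(8/\delta)^r}=\theta/5 .
\]
As $1\le\varphi'\le3$, we get $\Psi(\rho{*_T})\le\Psi(\rho)+3\theta/5$. Claim~\ref{clm:gap} then gives $\Psi(\rho\omega)\le\Psi(\rho)-2\theta/5$. Since $\zeta\le\theta/25$, this contradicts~\eqref{eq:local-min}, and Theorem~\ref{thm:cover} is proved. \qed

\section{Consequences for partitions of the cube}\label{sec:partitions}

In their study of seedless multimergers, Kopparty and Vishvajeet~N~\cite{KN} ask how to partition a $t$-dimensional cube so that all $s$-dimensional projections of all parts are small. The case $s=t-1$ was pursued by Kopparty and Sha~\cite{KS}. When $s/t$ is bounded away from 1, we can determine the number of parts that are needed, up to a constant factor in the exponent.

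Let $K(t,s,p)$ be the least $K$ such that, for some $n$, the cube $(\zo^n)^t$ has a partition into $K$ parts all of whose $s$-dimensional coordinate projections have measure at most $p$.

\begin{corollary}
If $\delta\in(0,1/2]$, $1\le s\le(1-\delta)t$ and $0<p\le1/2$, then
\[
 \log K(t,s,p)=\Theta_\delta\Bigl(\frac ts\log\frac1p+\log t\Bigr).
\]
\end{corollary}

\begin{proof}
The upper bound is Lemma~\ref{lem:boxes} with $h=\log(1/p)$. For the lower bound, let $K=K(t,s,p)\ge2$. Fact~\ref{fact:finner}, applied to the indicators of the projections of the largest part, gives $1/K\le p^{t/s}$. Theorem~\ref{thm:cover} with $\gamma=1/2$ gives $\log t=O_\delta(\log K)$.
\end{proof}

For $s=\lceil(1-\delta)t\rceil$ and $p=1/2$, the Loomis--Whitney bound does not even exclude a partition into four parts. Theorem~\ref{thm:cover} shows that $t^{\Omega_\delta(1)}$ parts are needed, and Lemma~\ref{lem:boxes} with $h=1$ shows that $O(t\log t)$ parts suffice. So the dependence on $K$ in Theorem~\ref{thm:cover} is sharp up to the exponent.

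\begin{remark}
Neither the bound on $\eps$ nor the bound on $s$ can be dropped from Theorem~\ref{thm:multi}. If $t$ is a power of 2, we can use a seed of length $\log t$ to select one of the blocks. This has error at most $1-s/t$ for every gain $m\le n$, so $\eps_0$ has to depend on $\delta$. For $s=t-1$, it is observed in~\cite{KN} that the majority of the first bits of the blocks has error $O(1/\sqrt t)$ with no seed at all. The range $t-s=o(t)$ thus includes the problem of finding optimal resilient functions, and our results do not determine the seed length there.
\end{remark}

\end{document}
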